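\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\Large A short proof of Liu's conjecture on the spectral radius\\
of nonregular graphs with odd maximum degree}\\[3mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Let $\lambda_1(n,\Delta)$ be the largest spectral radius of a connected nonregular graph with $n$ vertices and
maximum degree $\Delta$. Confirming the odd case of a conjecture of Liu, Huang and Yang showed that
\[
\lim_{n\to\infty}n^2\bigl(\Delta-\lambda_1(n,\Delta)\bigr)=\frac{(\Delta-1)\pi^2}{4}
\]
for every odd $\Delta\ge5$. We give a short, self-contained proof. For the lower bound, we scale the sorted Perron
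vector until it touches a cosine curve from below, and sum the eigenvalue equation over three cuts near the point
of contact.
\end{abstract}

\section{Introduction and main result}

Graphs are finite and simple, apart from one auxiliary multigraph in Definition~\ref{def:H}. The adjacency matrix
of a graph $G$ is denoted by $A(G)$, its largest eigenvalue by $\rho(G)$, and the degree of a vertex $v$ by
$d_G(v)$. When $G$ is connected, $\rho(G)$ has a positive eigenvector, called a \emph{Perron vector}. Write
$\mathcal C(n,\Delta)$ for the set of connected nonregular graphs with $n$ vertices and maximum degree $\Delta$,
and put
\[
\lambda_1(n,\Delta):=\max\{\rho(G):G\in\mathcal C(n,\Delta)\}.
\]
Every $G\in\mathcal C(n,\Delta)$ has $\rho(G)<\Delta$, and the problem is to decide how small the difference can be.

Lower bounds on $\Delta-\rho(G)$ go back to Stevanovi\'c \cite{St}, and were sharpened by Zhang \cite{Zh}, by
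Cioab\u{a}, Gregory and Nikiforov \cite{CGN}, and by Cioab\u{a} \cite{Ci}. Liu, Shen and Wang \cite{LSW} showed
that $\Delta-\lambda_1(n,\Delta)$ has order $n^{-2}$ for fixed $\Delta$. L.~Liu \cite{Liu} refuted the leading
constant they had proposed and conjectured instead that, for $\Delta\ge3$,
\[
\lim_{n\to\infty}n^2\bigl(\Delta-\lambda_1(n,\Delta)\bigr)=
\begin{cases}
(\Delta-1)\pi^2/4,&\Delta\text{ odd},\\
(\Delta-2)\pi^2/2,&\Delta\text{ even}.
\end{cases}
\]
He established the upper bound for every $\Delta$ and the equality for $\Delta=3,4$.

Huang and Yang \cite{HY} proved the conjecture for odd $\Delta\ge5$. They bound effective resistances by a case
analysis along a shortest path, and then apply a coarea formula and a Poincar\'e inequality. Fan, Kang and Chen
\cite{FKC} gave another proof for odd $\Delta$, and also found the term of order $n^{-3}$ and, for large $n$, the
extremal degree sequences. They partition the sorted Perron vector into intervals, bound the energy on each interval
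by means of a harmonic minimizer, and interpolate to obtain a variational problem on a path. Cha and Shan \cite{CS}
settled both parities, using results of Abdi and Ghorbani \cite{AG1,AG2} on resistance and algebraic connectivity.

The purpose of this note is to give a simpler proof of the theorem of Huang and Yang. The proof covers $\Delta=3$
as well.

\begin{theorem}\label{th:main}
If $\Delta\ge3$ is a fixed odd integer, then
\[
\lim_{n\to\infty}\frac{n^2\bigl(\Delta-\lambda_1(n,\Delta)\bigr)}{\Delta-1}=\frac{\pi^2}{4}.
\]
\end{theorem}

The difficulty lies in the lower bound. The three proofs above estimate a quadratic form along the whole graph.
Here the graph is examined at one place only, where the sorted Perron vector touches a cosine curve, and all
inequalities are linear in that vector. As a result, the lower bound needs no resistance or energy estimate, no
partition or interpolation, and no Poincar\'e inequality.

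Several ingredients have earlier sources. The auxiliary multigraph is the one used in \cite{HY,FKC,CS}, and summing
an eigenvalue equation over a level set is a standard device; see Fiedler \cite{Fi}. The idea of advancing one step
at a large cut and about $\Delta+1$ steps at a small cut appears in \cite[Section~3]{AG1} and
\cite[Section~2]{FKC}. These are the closest earlier arguments, and Lemma~\ref{lem:slope} below is a linear
counterpart of \cite[Lemma~2.2]{FKC}, proved by counting paths of length at most two. The touching argument is in
the spirit of the Collatz--Wielandt bound and of Chiti's comparison theorem for rearranged eigenfunctions
\cite{Ch}.

\section{Preliminaries}

We begin with the upper bound, whose asymptotic form is due to Liu \cite{Liu}. To keep the note self-contained we
prove it, using the graphs of \cite{CS} and a slight variant of the test vector chosen there.

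\begin{lemma}\label{lem:upper}
If $\Delta\ge3$ is odd and $n\ge2\Delta+3$, then
\[
\Delta-\lambda_1(n,\Delta)\le\frac{(\Delta-1)\pi^2}{4(n-2\Delta-2)^2}.
\]
\end{lemma}

\begin{proof}
Write $n=(\Delta+2)+N+r$, where $N=m(\Delta+1)$, $m\ge1$ and $0\le r\le\Delta$. Let $B_0$ be the complement of the
disjoint union of a three-vertex path and $(\Delta-1)/2$ edges. It is connected, one of its vertices, $b_0$, has
degree $\Delta-1$, and the other $\Delta+1$ have degree $\Delta$. For $1\le k\le m$, take a new copy $B_k$ of
$K_{\Delta+1}$ with one edge $a_kb_k$ removed, and add the edge $b_{k-1}a_k$. Finally, attach at $b_m$ a pendant path
with $r$ new vertices. The resulting graph $G$ belongs to $\mathcal C(n,\Delta)$.

Give each vertex $v$ a position $p_v\in[0,N]$ as follows. Place $B_0$ at $0$ and the pendant path at $N$. For
$1\le k\le m$, place $a_k$ at $k(\Delta+1)-2$, place $b_k$ at $k(\Delta+1)$, and place the rest of $B_k$ midway
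between them. Put $\varphi:=\pi/(2N)$ and $y_v:=\cos(\varphi p_v)$.

The edge $b_{k-1}a_k$ spans $\Delta-1$ unit intervals, and no other edge spans any of them. Each remaining unit
interval is spanned by exactly $\Delta-1$ edges, all of length one. Moreover, $y$ vanishes at every vertex of degree
less than $\Delta$. Applying the Cauchy--Schwarz inequality to the edges $b_{k-1}a_k$, we get
\begin{align*}
y^{\mathsf T}\bigl(\Delta I-A(G)\bigr)y&=\sum_{uv\in E(G)}(y_u-y_v)^2\\
&\le(\Delta-1)\sum_{t=1}^N\bigl(\cos(\varphi(t-1))-\cos(\varphi t)\bigr)^2\\
&=(\Delta-1)\,2N\sin^2\frac\varphi2\le(\Delta-1)\varphi^2\,\frac N2.
\end{align*}
On $B_k$ we have $y_v\ge\cos(k\pi/(2m))\ge0$, so
\[
y^{\mathsf T}y\ge(\Delta+1)\sum_{k=0}^m\cos^2\frac{k\pi}{2m}=\frac{(\Delta+1)(m+1)}2\ge\frac N2.
\]
The Rayleigh principle gives $\Delta-\rho(G)\le(\Delta-1)\varphi^2$, and $N\ge n-2\Delta-2$.
\end{proof}

We turn to the lower bound. From now on, $\Delta\ge3$ and $G\in\mathcal C(n,\Delta)$ are arbitrary,
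$\mu:=\Delta-\rho(G)>0$, and $x$ is a Perron vector of $G$. Label the vertices $1,\dots,n$ so that
\[
x_1\ge x_2\ge\dots\ge x_n>0,
\]
and set $x_j:=0$ for every integer $j>n$.

\begin{definition}\label{def:H}
Let $H$ be the multigraph obtained from $G$ by adding a vertex labelled $\infty$ and $\Delta-d_G(v)$ edges from each
$v\in V(G)$ to $\infty$. Set $x_\infty:=0$. The \emph{drop} of an edge $uv$ of $H$ with $u<v$ is $x_u-x_v\ge0$. For
an integer $k\ge1$, the $k$th \emph{cut} is
\[
C_k:=\{uv\in E(H):u\le k<v\},
\]
where parallel edges are regarded as distinct.
\end{definition}

In $H$, every vertex of $G$ has degree $\Delta$. Nonregularity of $G$ provides an edge at $\infty$, so $H$ is
connected and no cut is empty.

\begin{lemma}\label{lem:cut}
For every $k\ge1$, the drops of the edges in $C_k$ add up to $\mu(x_1+\dots+x_k)$.
\end{lemma}

\begin{proof}
For a fixed $u\in V(G)$, the eigenvalue equation gives
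\[
\sum_{uv\in E(H)}(x_u-x_v)=\Delta x_u-\rho(G)x_u=\mu x_u.
\]
Sum over the vertices $u\le k$. The two terms coming from an edge with both ends at most $k$ cancel, and the
remaining terms are the drops of the edges in $C_k$.
\end{proof}

\section{A cut estimate}

The next lemma contains all the combinatorics of the lower bound. Starting from any index, it bounds the average
rate at which $x$ decreases over either one step or $\Delta+1$ steps.

\begin{lemma}\label{lem:slope}
For every $i\in\{1,\dots,n\}$ there is $j\in\{i+1,\,i+\Delta+1\}$ such that
\begin{equation}\label{eq:slope}
\frac{x_i-x_j}{j-i}\le\frac{\mu}{\Delta-1}\,(x_1+\dots+x_{i+\Delta}).
\end{equation}
\end{lemma}

\begin{proof}
Put $F:=\mu(x_1+\dots+x_{i+\Delta})$ and $c:=|C_i|\ge1$. By Lemma~\ref{lem:cut}, each of the cuts $C_i$, $C_{i+1}$
and $C_{i+\Delta}$ has total drop at most $F$. Every edge of $C_i$ has drop at least $x_i-x_{i+1}$, so
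\begin{equation}\label{eq:first}
x_i-x_{i+1}\le\frac Fc.
\end{equation}
If $c\ge\Delta-1$, take $j=i+1$. Suppose then that $c\le\Delta-2$. We claim that
\begin{equation}\label{eq:second}
x_{i+1}-x_{i+\Delta+1}\le\frac{2F}{\Delta-c}.
\end{equation}

For $i=n$ the left side is zero. For $i<n$, let $W:=V(G)\cap\{i+1,\dots,i+\Delta\}$. Since $G$ is simple and
$|W|\le\Delta$, each $w\in W$ has an edge $e_w$ in $H$ whose other end lies outside $W$. Leave the vertex $i+1$ along
each of its $\Delta$ edges, and whenever this leads to a vertex $w\in W$, continue along $e_w$. This gives $\Delta$
paths of length one or two that end outside $W$. They are edge-disjoint, because their middle vertices $w$ are
distinct and $w$ is the only end of $e_w$ in $W$.

A path that ends in $\{1,\dots,i\}$ uses an edge of $C_i$. Hence at least $\Delta-c$ of the paths end at a label
greater than $i+\Delta$, possibly $\infty$. Along each of these the labels increase, so its drops add up to at least
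$x_{i+1}-x_{i+\Delta+1}$. Its first edge lies in $C_{i+1}$, and its second edge, if there is one, lies in
$C_{i+\Delta}$. The total drop on all these paths is therefore at most $2F$, which proves \eqref{eq:second}.

Adding \eqref{eq:first} and \eqref{eq:second}, we obtain
\[
x_i-x_{i+\Delta+1}\le\Bigl(\frac1c+\frac2{\Delta-c}\Bigr)F.
\]
The coefficient of $F$ is a convex function of $c\in[1,\Delta-2]$. Its values at the endpoints are
$1+\frac2{\Delta-1}$ and $1+\frac1{\Delta-2}$, and both are at most $\frac{\Delta+1}{\Delta-1}$ since $\Delta\ge3$.
Thus \eqref{eq:slope} holds with $j=i+\Delta+1$.
\end{proof}

\section{Asymptotic spectral gap}

We now apply Lemma~\ref{lem:slope} at a single index.

\begin{proposition}\label{prop:lower}
If $\Delta\ge3$ and $G\in\mathcal C(n,\Delta)$, then
\[
\Delta-\rho(G)\ge\frac{(\Delta-1)\pi^2}{4(n+2\Delta+1)^2}.
\]
\end{proposition}

\begin{proof}
Put
\[
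\theta:=\frac{\pi}{2(n+2\Delta+1)},\qquad f(t):=\cos\bigl(\theta(t+\Delta)\bigr).
\]
On $[0,n+\Delta+1]$ the function $f$ is concave, and it is positive except at the right endpoint, where it vanishes.
Scale $x$ so that $\max_{1\le k\le n}x_k/f(k)=1$, and let $i$ attain the maximum. Since $x_k=0$ for $k>n$, we have
\[
x_i=f(i),\qquad x_k\le f(k)\quad(1\le k\le n+\Delta+1).
\]
Take $j$ from Lemma~\ref{lem:slope}. Then $i<j\le n+\Delta+1$, and concavity gives
\begin{equation}\label{eq:left}
\frac{x_i-x_j}{j-i}\ge\frac{f(i)-f(j)}{j-i}\ge-f'(i)=\theta\sin\bigl(\theta(i+\Delta)\bigr).
\end{equation}
For $1\le k\le i+\Delta$ and $t\in[k-1,k]$ we have $x_k\le f(k)\le\cos(\theta t)$, because the cosine decreases on
$[0,\pi/2]$. Hence
\begin{equation}\label{eq:right}
x_1+\dots+x_{i+\Delta}\le\int_0^{i+\Delta}\cos(\theta t)\,dt=\frac1\theta\sin\bigl(\theta(i+\Delta)\bigr).
\end{equation}
Insert \eqref{eq:left} and \eqref{eq:right} into \eqref{eq:slope} and cancel the positive factor
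$\sin(\theta(i+\Delta))$. This leaves $\mu\ge(\Delta-1)\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For odd $\Delta\ge3$ and $n\ge2\Delta+3$, Proposition~\ref{prop:lower} and Lemma~\ref{lem:upper} give
\[
\frac{\pi^2}{4(n+2\Delta+1)^2}\le\frac{\Delta-\lambda_1(n,\Delta)}{\Delta-1}\le\frac{\pi^2}{4(n-2\Delta-2)^2}.
\]
Multiply by $n^2$ and let $n\to\infty$.
\end{proof}

\end{document}
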